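\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[textwidth=17cm,textheight=22.5cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Hermitian matrix model as the exact universal unfolding of Hele-Shaw singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The duality between the planar Hermitian matrix model and Hele-Shaw bubble break-off is known for symmetric one-gap scaling profiles. We prove that it holds exactly, for the actual interface, near every singularity and for any number of bubbles at equal pressure. An analytic area-preserving map carries every interface close to a break-off, a cusp or a vanishing bubble onto a polynomial spectral curve with finitely many Toda times. All small values of these times can be produced from the rim of the cell. This yields the complete list of configurations into which each singularity can split.
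\end{abstract}

\section{Introduction}

The planar limits of the Hermitian and the normal matrix models both solve the dispersionless Toda hierarchy \cite{tt,mwz}, but their geometry is different. In the Hermitian model, with weight $\exp(N\,\mathrm{tr}\,V(H))\,\d H$, the eigenvalues fill intervals of the real line and their density is read off from a hyperelliptic curve. In the normal model they fill plane domains, which evolve like air bubbles in a Hele-Shaw cell.

Suppose that oil displaces air in such a cell, without surface tension and with all bubbles at zero pressure. In the region initially filled with air, the time integral $u=\int_0^t\cP\,\d t$ of the pressure solves at each instant the obstacle problem \cite{gv}
\begin{equation}\label{obst}
\Delta u=f\,\chi_{\{u>0\}},\qquad u\geq 0 .
\end{equation}
We call a solution a \emph{Hele-Shaw state}. Its air region is $K=\{u=0\}$ and its oil region is $\Omega=\{u>0\}$. The ordinary cell has $f=1$. We allow any positive real-analytic $f$, which covers curved cells and normal matrix models with analytic, strictly subharmonic potentials.

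Lee, Bettelheim and Wiegmann \cite{lbw} argued, by separation of scales, that just after a break-off the interface is approximated by a curve
\begin{equation}\label{old}
Y=\Big(\frac{U'(X)}{\sqrt{(X-a)(X-b)}}\Big)_{\oplus}\sqrt{(X-a)(X-b)},
\end{equation}
where $U$ is a polynomial of degree $2n+1$ and $\oplus$ is the polynomial part at infinity. Mart\'{\i}nez Alonso and Medina \cite{mm} showed that the equations for the tips $a,b$ are the one-cut hodograph equations of the Hermitian model, and they later used this duality to regularize critical flows \cite{mm2}. It concerns a model curve with an axis of symmetry and a single gap. Related asymptotic descriptions exist for cusps \cite{bazw} and for vanishing bubbles \cite{ee}.

On the rigorous side, Sakai \cite{sak} classified the singular points of a single solution of \eqref{obst}. The thin obstacle problem, which is the local form of the Hermitian equilibrium problem, is known to arise from \eqref{obst} as a blow-up limit \cite{fs,fz}; see \cite{hmo} for formal approximations of this kind. These results do not describe all the solutions close to a singular one. We obtain that description by showing that the duality of \cite{mm} needs no approximation.
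\begin{enumerate}
\item Near any singularity, an explicit canonical transformation turns Hele-Shaw states into planar Hermitian equilibrium problems, and conversely. The projection of the measure $f\,\d x\,\d y|_K$ onto a line is exactly a Hermitian eigenvalue distribution (Theorem \ref{dual}).
\item Every state close to a singularity of finite order $\nu$ is given, in analytic coordinates preserving $f\,\d x\,\d y$, by a polynomial spectral curve of degree $\nu$ with finitely many times. No symmetry or algebraicity is assumed. The curves \eqref{old} are the case $\nu=4n$ with one gap (Theorem \ref{normal}).
\item All small values of the times are obtained by varying the boundary data on an arbitrarily short arc of the rim, with the least possible number of parameters (Theorem \ref{versal}).
\item A single inequality decides which configurations of bubbles and singular points occur near a given singularity. The largest possible number of air components is $\lfloor\nu/4\rfloor+1$ (Theorem \ref{list}).
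\end{enumerate}

Several of our tools come from earlier work. For $f=1$ the transformation uses the complexified Cartesian coordinates of \cite{lbw}. Conformal maps were used to construct singular solutions in \cite{kn,sch}, and conformal hodograph methods for branch points of other free boundaries appear in \cite{dsv}. The work closest to our first step is \cite{fsv}, which applies a Weierstrass-type map built from $\nabla u$ to one solution with $f=1$ at one of its singular points. What we add at this step is a degree argument. It makes the map invertible on a fixed disc for all nearby states at once, whatever their topology. We then use the deformation theory of a zero of a quadratic differential, due to Hubbard and Masur \cite{hm} and Kostov \cite{kos}.

Section 2 develops the Hermitian side: spectral curves, times and hodograph equations. Section 3 constructs the duality and applies it to Hele-Shaw singularities.

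\section{Spectral curves of the planar Hermitian model}

\subsection{Hermitian states}

Let $B_r$ be the open disc of radius $r$ about $0$. We write $z=\xi+i\eta$ and $\partial=\frac12(\partial_\xi-i\partial_\eta)$. Subscripts $\pm$ denote limits on the real axis from above and below, and $v'$ is the derivative of a real function $v$ along that axis.

A \emph{Hermitian state} in $B_r$ or in $\C$ is a locally Lipschitz superharmonic function $v$ that is nonnegative on the real axis and harmonic off the set $E=\{\xi\in\R: v(\xi)=0\}$. In other words, $v$ solves the thin obstacle problem. Put
\begin{equation}\label{wAF}
W=2\partial v,\qquad w(z)=\frac{W(z)+\overline{W(\bar z)}}{2},\qquad A(z)=\frac{W(z)-\overline{W(\bar z)}}{2i},\qquad F=w^2 .
\end{equation}
Thus $W=w+iA$, and $w=2\partial v^e$, where $v^e(z)=\frac12(v(z)+v(\bar z))$ is the even part of $v$. We call $w^2=F(z)$ the \emph{spectral curve}. The next lemma is essentially classical \cite{lewy,dkm}, but we need it without sign conditions.

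\begin{lemma}\label{curve}
Let $E$ be a relatively closed subset of $B_r\cap\R$. Let $v$ be locally Lipschitz in $B_r$, zero on $E$ and harmonic off $E$. Then $A$ and $F$ extend holomorphically to $B_r$ and are real on the real axis. Moreover $W$ is continuous up to the axis from each side, and
\begin{equation}\label{jump}
W_\pm=v'+i(A\pm h),\qquad w_+=v'+ih,\qquad \Delta v=-2h\,\d\xi ,
\end{equation}
where $h$ is a continuous real function vanishing off $E$.
\end{lemma}

\begin{proof}
The function $W$ is locally bounded, and holomorphic in each half-disc, so $W_\pm$ exist almost everywhere. By dominated convergence $\re W_\pm=v'$ almost everywhere. Hence $A_+=A_-$ and $\re w_+=v'$, while $w_-=\overline{w_+}$ by definition. Off $E$ the number $w_+$ is real. At almost every point of $E$ it is imaginary, because $v'=0$ there. So $F_+=F_-$ almost everywhere, and Morera's theorem extends $A$ and $F$.

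A branch of $\sqrt F$ in a half-disc is continuous up to the diameter. With $h=\im w_+$ we get \eqref{jump}, since $v_\eta=-\im W$ jumps by $-2h$.
\end{proof}

For a Hermitian state $h\geq0$. On $E$ we have $v'=0$ and $F=-h^2$, and on the rest of the axis $F=v'^2$. If $F\equiv0$, then $v$ is constant on the axis. Otherwise $E$ is locally a finite union of intervals and points.

To see the matrix model, take a smaller interval $I=[-r',r']$, let $\d\mu=\pi^{-1}h\,\d\xi$ on $I$, and suppose that $T=\mu(I)>0$. By \eqref{jump} the function
\[
V(z)=-2v(z)-2\int\log|z-\xi|\,\d\mu(\xi)
\]
is harmonic in $B_{r'}$ and continuous on its closure. On $I$ we have $V+2\int\log|\cdot-\xi|\,\d\mu\leq0$, with equality on the support of $\mu$. These conditions characterize the equilibrium measure \cite{st}. Therefore
\begin{equation}\label{rho}
\rho=\frac{h}{\pi T}
\end{equation}
is the limiting eigenvalue density \cite{hp} of Hermitian matrices with spectrum in $I$ and weight $\exp(NT^{-1}\mathrm{tr}\,V)$. The potential is real-analytic inside $I$. Conversely, every planar Hermitian model with a polynomial potential defines a Hermitian state in $\C$ in this way.

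Suppose $F\not\equiv0$. The zeros of $F$ lying in $E$ will be called \emph{special points}. They divide the axis into \emph{cuts}, on which $h>0$, and \emph{gaps}, on which $v>0$. Just to the right of a special point, $\arg w_+$ is $\pi/2$ on a cut and $0$ on a gap. Just to its left, it is $\pi/2$ on a cut and $\pi$ on a gap. Passing a zero of $F$ of order $\nu$ from right to left adds $\pi\nu/2$ to this argument. Hence
\begin{equation}\label{mod4}
\nu\equiv\text{number of gaps adjacent to the point}\pmod 4 .
\end{equation}
This is the familiar list of critical behaviours of the Hermitian model \cite{km}.

\subsection{Polynomial states and their hodograph equations}

Fix an integer $\nu\geq2$ with $\nu\not\equiv3\pmod4$, and write
\begin{equation}\label{nu}
\nu=4n+2\theta,\quad \theta\in\{0,\tfrac12,1\},\qquad d=2n-1+2\theta,\qquad
c=\begin{cases}i,&\theta=0,\\ 1,&\theta\neq0.\end{cases}
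\end{equation}
Let $\cM_\nu$ be the set of \emph{polynomial states}: the even Hermitian states in $\C$ whose spectral curve has the form
\begin{equation}\label{Q}
w^2=Q(\zeta)=c^2\big(\zeta^\nu+a_{\nu-2}\zeta^{\nu-2}+\dots+a_0\big).
\end{equation}
Formulas for even functions will be written in the upper half-plane, with principal powers. The \emph{critical state} is the one with $w=c\,\zeta^{\nu/2}$ and $v(0)=0$.

The sign conditions force $w\sim c\,\zeta^{\nu/2}$ at infinity. We define the real \emph{times} $\bt=(t_1,\dots,t_d)$ by
\begin{equation}\label{times}
w=c\,U'(\zeta)+O(\zeta^{-1}),\qquad U(\zeta)=\frac{\zeta^{\nu/2+1}}{\nu/2+1}+\sum_{j=1}^d t_j\,\zeta^{j-\theta}.
\end{equation}
When $\theta=1$ this leaves the constant $t_1$ free, and we fix it by $v(i)=\re U(i)$. All the other times are polynomials in the $a_k$.

\begin{lemma}\label{unique}
A polynomial state is determined by its times. If $\theta\neq1$, then $v=\re(cU)+o(1)$ at infinity and $w$ has no $\zeta^{-1}$ term.
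\end{lemma}

\begin{proof}
Let $\theta=0$ and let $iY_1$ be the coefficient of $\zeta^{-1}$ in $w$. Then $v=\re(cU)-Y_1\arg\zeta+\mathrm{const}+o(1)$. Both ends of the axis are cuts, so $Y_1$ and the constant vanish. If $\theta=\frac12$, only half-integer powers occur in $w$, and the constant vanishes because the left end is a cut. If $\theta=1$, then $v=\re U-T\log|\zeta|+\mathrm{const}+o(1)$ for some real $T$.

Let $v_1,v_2$ have the same times. On $\{v_1>v_2\}$ the function $v_1$ is harmonic, so $\max(v_1-v_2,0)$ is subharmonic. If $\theta\ne1$ it tends to zero at infinity. Thus $v_1\leq v_2$, and equality follows by symmetry. If $\theta=1$, then $v_1-v_2$ has a limit in $[-\infty,\infty]$, which we may assume nonpositive. Again $v_1\le v_2$. Since $v_1(i)=v_2(i)$, the strong maximum principle gives $v_1=v_2$.
\end{proof}

For related results on global solutions and their expansions at infinity see \cite{fy}.

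Write $Q=c^2M^2R$ with $M,R$ monic and $R$ square-free. The zeros of $R$ are the points where a cut meets a gap. From \eqref{times},
\begin{equation}\label{MR}
w=c\,M\sqrt R,\qquad M=\Big(\frac{U'}{\sqrt R}\Big)_\oplus .
\end{equation}
If $\theta=0$ and $\deg R=2k$, Lemma \ref{unique} gives $U'/\sqrt R=M+O(\zeta^{-k-2})$. Therefore
\begin{equation}\label{hodo}
\oint\frac{\zeta^j\,U'}{\sqrt R}\,\d\zeta=0\quad(0\leq j\leq k),\qquad
\int_{\mathrm{gap}}M\sqrt R\,\d\zeta=0\quad\text{for every gap},
\end{equation}
where the contour is a large circle. For $k=1$, formula \eqref{MR} is \eqref{old} with $w=iY$, and the two contour conditions are the Toda hodograph equations of \cite{mm} for a break-off. The states with $\theta=1$ and $T>0$ are the ordinary polynomial Hermitian models.

The \emph{pattern} of a state with finitely many special points is the sequence
\[
(I_0,\nu_1,I_1,\dots,\nu_l,I_l).
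\]
It lists, from left to right, the orders $\nu_i\geq1$ of the special points and the types $I_i$ (cut or gap) of the intervals they determine. Any such sequence obeying \eqref{mod4} is called \emph{admissible}. If $g$ of the inner intervals $I_1,\dots,I_{l-1}$ are gaps, its \emph{weight} is
\begin{equation}\label{weight}
\nu_1+\dots+\nu_l+2g .
\end{equation}

\begin{lemma}\label{patterns}
An admissible pattern occurs in $\cM_\nu$ if and only if its ends $I_0,I_l$ are those of the critical state and its weight is at most $\nu$. In that case it occurs with arbitrarily small times.
\end{lemma}

\begin{proof}
The ends are fixed by the sign of $Q$ at $\pm\infty$. In each bounded gap $v$ has a maximum, which is a zero of $Q$ of order at least two. Since $\deg Q=\nu$, the conditions are necessary.

Conversely, if $l=0$ take $w=i(\zeta^2+1)^n$ when $\theta=0$, and add a positive constant to the critical state when $\theta=1$. Let $l\geq1$. Exactly $2\theta$ of the two ends are gaps, so \eqref{mod4} gives $\sum\nu_i\equiv2g+2\theta\pmod 4$. Hence the weight is $\nu-4m$ for an integer $m\geq0$. Choose $\xi_1<\dots<\xi_l$ and put
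\[
w=c\,(\zeta^2+1)^m\,L(\zeta)\prod_{i=1}^l(\zeta-\xi_i)^{\nu_i/2},
\]
with $L$ a real polynomial of degree at most $g$. By \eqref{mod4}, $w_+/L$ is imaginary on the prescribed cuts, and real of constant sign on each prescribed gap.

Require $\int w_+\,\d\xi=0$ over each bounded gap. These $g$ real linear conditions have a solution $L\neq0$, and it must change sign in each of the $g$ gaps. So $L$ has degree $g$, with one simple zero in each of them, and we take it monic.

Now follow $\arg w_+$ from right to left. It starts at $\arg c$, gains $\pi\nu_i/2$ at $\xi_i$, and gains $\pi$ at each zero of $L$. By \eqref{mod4} it equals $\pi/2$ on every cut, $0$ next to the left end of a gap, and $\pi$ next to the right end of a gap. Thus $v=\re\int_{\xi_1}^\zeta w$, extended evenly, vanishes at the $\xi_i$ and on the cuts, is positive on the gaps, and has $h\geq0$. It is a Hermitian state with the given pattern. A real translation puts it in $\cM_\nu$. The states $\delta^{\nu/2+1}v(\zeta/\delta)$ have the same pattern, and their times tend to zero with $\delta$.
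\end{proof}

\section{Exact duality and the singularities of Hele-Shaw flows}

We write $\lambda=x+iy$ for the physical coordinate and use three standard facts about \eqref{obst} \cite{caf,kn}.
\begin{itemize}
\item Uniform convergence of states implies local $C^1$ convergence.
\item The supremum of $u$ over a disc of radius $r$ centred in $\Omega$ is at least $\frac14r^2\inf f$.
\item The \emph{regular} points form a relatively open subset of $\partial K$. Near them $\partial K$ is an analytic arc with air on one side. The other points of $\partial K$ are \emph{singular}. At a singular point, after a rigid motion and division of $u$ and $f$ by a constant, $f(0)=1$ and $\nabla u=\nabla q+o(|\lambda|)$, where
\begin{equation}\label{q}
q=\tfrac12(\alpha x^2+\beta y^2),\qquad \alpha+\beta=1,\quad 0\leq\alpha\leq\tfrac12 .
\end{equation}
\end{itemize}

\subsection{The canonical transformation}

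After a dilation $u\mapsto r^{-2}u(r\lambda)$, $f\mapsto f(r\lambda)$ with $r$ small, we may assume that
\begin{equation}\label{f}
f(X,Y)\ \text{is holomorphic and}\ |f-1|\leq\epsilon\quad\text{for complex }|X|,|Y|<8 .
\end{equation}
In this subsection all constants in $O(\epsilon)$ are absolute. For $|\lambda|,|z|\leq3$ define
\begin{gather*}
P(X,Y)=\int_0^Yf(X,\tau)\,\d\tau,\qquad \cW(\lambda,z)=iP\big(z,i(z-\lambda)\big),\\
\cG(\lambda,z)=\int_x^zf\big(\sigma,i(\sigma-\lambda)\big)\,\d\sigma,\qquad
\Theta(\lambda,z)=\re\int_x^z\cW(\lambda,\sigma)\,\d\sigma .
\end{gather*}
Since $\cW(\lambda,x)=iP(x,y)$ is imaginary, the lower limit does not contribute to $\d\Theta$. We find
\begin{equation}\label{gen}
\d\Theta=\re(\cG\,\d\lambda+\cW\,\d z),\qquad \partial_{\bar\lambda}\cG=-\tfrac12f(x,y).
\end{equation}
By \eqref{f} and the Cauchy estimates,
\begin{equation}\label{approx}
\cW=(\lambda-z)(1+O(\epsilon)),\qquad \cG=f(x,y)(z-x)+O(\epsilon|z-x|^2).
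\end{equation}
For real $\xi$ we have $\re\cW(\lambda,\xi)=-\int_0^{\xi-x}\re f(\xi,y+i\tau)\,\d\tau$, so that
\begin{equation}\label{real}
\re\cW(\lambda,\xi)=-(\xi-x)(1+O(\epsilon)),\qquad \Theta(\lambda,\xi)=-\tfrac12(\xi-x)^2(1+O(\epsilon)).
\end{equation}

Given a Hele-Shaw state $u$, let $Z(\lambda)$ be the solution of
\begin{equation}\label{Z}
\cG(\lambda,Z)=-2\partial u(\lambda).
\end{equation}
We say that $u$ and a Hermitian state $v$ are \emph{dual} if the following hold wherever $u(\lambda)$ and $v(Z(\lambda))$ are both defined. The map $Z$ sends $\Omega$ conformally and injectively into the complement of $E$, and
\begin{gather}
v(Z(\lambda))=u(\lambda)+\Theta(\lambda,Z(\lambda)),\label{uv}\\
K=\{x+iy:\ x\in E,\ |P(x,y)-A(x)|\leq h(x)\}.\label{K}
\end{gather}

\begin{theorem}\label{dual}
There is an absolute constant $\epsilon_0>0$ such that the following holds whenever $q$ is as in \eqref{q} and $f$ satisfies \eqref{f} with $\epsilon\leq\epsilon_0$.
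\begin{enumerate}
\item[(a)] A Hele-Shaw state in $B_1$ with $|\nabla(u-q)|\leq\epsilon$ has a unique dual Hermitian state in $B_{1/5}$. It satisfies $W=\frac\alpha\beta z+O(\epsilon)$.
\item[(b)] A Hermitian state in $B_1$ with $|W-\frac\alpha\beta z|\leq\epsilon$ has a dual Hele-Shaw state in $B_{1/2}$. It satisfies $\nabla u=\nabla q+O(\epsilon)$.
\end{enumerate}
\end{theorem}

By \eqref{K}, the amount of air above the point $x$ is
\[
\int\chi_K(x+iy)\,f(x,y)\,\d y=2h(x)=2\pi T\rho(x),
\]
where $\rho$ is the eigenvalue density \eqref{rho}. All the asymmetry of the bubbles is contained in the single analytic function $A$.

\begin{proof}[Proof of (a)]
\emph{Inversion of $Z$.} By \eqref{approx} and Rouch\'e's theorem, \eqref{Z} has a unique root in $B_3$. It is continuous in $\lambda$ and satisfies $Z=\beta\lambda+O(\epsilon)$. On $K$ we have $\nabla u=0$, so $Z=x$ and $y=O(\epsilon)$ there. By \eqref{gen}, $\cG+2\partial u$ is holomorphic in $\lambda\in\Omega$, and hence so is $Z$.

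Let $D=B_{2/5}$ and $N=Z^{-1}(D)\subset B_{9/10}$. On $B_{9/10}$ the map $Z$ has degree one at each point of $D$. It is not constant on any component of $\Omega\cap N$. Otherwise the boundary of that bounded open set would lie in $K$, and therefore on one vertical line.

A nonreal $z\in D$ has all its preimages in $\Omega$, where they are isolated and have positive local degree. So it has exactly one. Since $Z$ is an open map on $\Omega\cap N$, it is injective there. Its image is $D\setminus E$ for some relatively closed set $E\subset\R$. Let $\Lambda$ be its inverse.

We claim that $Z^{-1}(E)=K\cap N$. One inclusion is clear. For the other, suppose the line $x=\xi$ meets $K\cap N$, and let $\lambda_1$ be its highest point in $K$. Then $\lambda_1$ is a limit of oil points $\lambda_k$ with $Z(\lambda_k)\to\xi$. If $\xi\notin E$, we would get $\lambda_1=\Lambda(\xi)\in\Omega$, which is false.

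\emph{The dual function.} Define $v=u(\Lambda)+\Theta(\Lambda,z)$ off $E$ and $v=0$ on $E$, as \eqref{uv} requires. By \eqref{gen} and \eqref{Z},
\begin{equation}\label{W}
W(z)=2\partial v=\cW(\Lambda(z),z)=\tfrac\alpha\beta z+O(\epsilon),
\end{equation}
which is holomorphic off $E$. As $z\to\xi\in E$, every limit point of $\Lambda(z)$ lies in $K\cap\{x=\xi\}$. Hence $v\to0$ and $\re W\to0$. In particular $v$ is Lipschitz and Lemma \ref{curve} applies. Solving \eqref{W} for $\Lambda$ shows that it has continuous boundary values. On $E$ they are
\begin{equation}\label{ypm}
\Lambda_\pm(\xi)=\xi+iy_\pm(\xi),\qquad P(\xi,y_\pm)=A(\xi)\pm h(\xi).
\end{equation}

\emph{The air region.} Let $\xi\in E$ and $K_\xi=\{y:\xi+iy\in K\}$, a nonempty compact set. Each boundary point of $K_\xi$ comes from a limit of points $\Lambda(z)$ with $z\to\xi$, so it is $y_+$ or $y_-$. If $h(\xi)=0$, then $K_\xi$ is a single point.

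If $h(\xi)\neq0$, then $E$ contains an interval around $\xi$ and $F(\xi)\ne0$. So $\Lambda$ continues holomorphically from above across this interval, with $\re\Lambda'_+=1$ on it. It maps a small upper half-disc onto a one-sided neighbourhood above the graph of $y_+$. No oil point near $\Lambda_+(\xi)$ comes from the lower half-plane, because $\Lambda_-(\xi)\neq\Lambda_+(\xi)$. So there is oil just above $y_+$ and air just below it. Therefore $K_\xi=[y_-,y_+]$ and $h(\xi)>0$. This proves \eqref{K} and shows that $v$ is superharmonic.

\emph{Positivity.} At real points off $E$, formulas \eqref{real} and \eqref{W} give
\[
v+v'^2\geq u(\Lambda)>0 .
\]
Suppose $v(\xi_0)\leq0$ with $\xi_0\notin E$ and $|\xi_0|<1/5$. Then $v'(\xi_0)\ne0$, and by symmetry we may assume $v'(\xi_0)<0$. The derivative cannot vanish while $v<0$. Hence $v<0$ and $v'<-\sqrt{-v}$ on $(\xi_0,2/5)$. Integration gives $\sqrt{-v}>(\xi-\xi_0)/2$, and so $v'(3/10)<-1/20$. This contradicts \eqref{W} for small $\epsilon$. Thus $v>0$ on $(-1/5,1/5)\setminus E$.
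\end{proof}

\begin{proof}[Proof of (b)]
\emph{Inversion of $\Lambda$.} Define $\Lambda$ off $E$ by $\cW(\Lambda,z)=W(z)$. It is holomorphic and equals $z/\beta+O(\epsilon)$, so it is an open map. It has continuous boundary values, given on $E$ by \eqref{ypm} with $y_-\leq y_+$. Define $K$ by \eqref{K}.

Let $r=9/10$ and let $\gamma$ be the union of the piecewise analytic curves $\Lambda_\pm([-r,r])$. We count the solutions of $\Lambda(z)=\lambda\in B_{3/4}\setminus\gamma$ by the argument principle in the two halves of $B_r$. The images of the semicircles, joined by vertical segments when necessary, form a loop winding once around $\lambda$. The images of the two sides of the diameter cancel off $E$. With the same segments reversed, they leave the clockwise boundary of $K\cap\{|x|\le r\}$. So the number of solutions is $1-\chi_K(\lambda)$.

Since $\Lambda$ is open and $\gamma$ is nowhere dense, in $B_{3/4}$ the map $\Lambda$ takes no value twice and omits the interior of $K$. It also omits the points $\Lambda_\pm(\xi)$ with $\xi\in E$, since otherwise nearby values would be taken twice. By passing to limits, it takes every value in $B_{3/4}\setminus K$. Let $Z$ be its inverse, extended to $K$ by $Z=x$. This bounded map has a closed graph, so it is continuous.

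\emph{The dual function.} Define $u$ on $B_{3/4}$ by \eqref{uv}. It is continuous and vanishes on $K$. Off $K$, \eqref{gen} gives $2\partial u=-\cG(\lambda,Z)$ and $\Delta u=f$. As $\cG(\lambda,Z)$ is continuous and vanishes on $K$, the function $u$ is $C^1$, and $\nabla u=\nabla q+O(\epsilon)$. The set $\partial K$ consists of finitely many rectifiable arcs and points, so $\Delta u=f(1-\chi_K)$ as distributions.

\emph{Positivity.} Consider a point off $K$ where $u_y=0$, and put $s=Z-x$. There $\cG$ is real, so $\im Z=O(\epsilon|s|^2)$ by \eqref{approx}. The gradients of $v$ and $\Theta$ are bounded, and \eqref{real} gives
\[
u=v(\re Z)+\tfrac12|s|^2(1+O(\epsilon))>0 .
\]
The inequality is strict also when $s=0$, because $Z\notin E$. On each vertical segment of the square $|x|,|y|\le1/2$ the minimum of $u$ is interior, as $u_y=\beta y+O(\epsilon)$. It is therefore nonnegative. A zero of $u$ inside the square is then a minimum, so it lies in $K$.
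\end{proof}

The transformation also carries the dynamics.

\begin{lemma}\label{darcy}
Let $u_s$, with $s$ in a convex set, be states as in Theorem \ref{dual}(a), and suppose $|u_{s'}-u_s|\leq C|s'-s|$. Then $|v_{s'}-v_s|\leq C|s'-s|$. Moreover, for each nonreal $z$,
\begin{equation}\label{env}
v_{s'}(z)-v_s(z)=(u_{s'}-u_s)(\Lambda_s(z))+O(|s'-s|^2)\qquad\text{as }s'\to s .
\end{equation}
\end{lemma}

\begin{proof}
For $s'$ close to $s$, the difference $u_{s'}-u_s$ is harmonic near $\lambda=\Lambda_s(z)$, so its gradient is $O(|s'-s|)$ there. The same bound holds for $Z_{s'}-Z_s$ and, since $Z_s$ is conformal, for $\Lambda_{s'}(z)-\lambda$. By \eqref{gen} and \eqref{Z}, $\lambda$ is a critical point of $u_s+\Theta(\cdot,z)$, with critical value $v_s(z)$. This gives \eqref{env}. It bounds the pointwise Lipschitz constant of $s\mapsto v_s(z)$ by $C$ at every $s$, and the first assertion follows.
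\end{proof}

For a flow, \eqref{env} says that $\partial_tv=\cP\circ\Lambda$. When $f=1$ we have $Z=\frac12(\lambda+S)=X$ and $W=\frac12(\lambda-S)=iY$, where $S=\bar\lambda-4\partial u$ is the Schwarz function. If $\Phi$ is holomorphic with $\im\Phi=\cP$, the identity becomes the string equation $\partial_tY=-\partial_X\Phi$ of \cite{lbw,mm}.

\subsection{Normal forms of break-offs, cusps and vanishing bubbles}

Let $0$ be a singular point of a state $u_0$. After the normalizations above and a dilation, $u_0$ is defined in $B_2$ and satisfies the hypotheses of Theorem \ref{dual}(a) with $\epsilon=\epsilon_0/2$. That theorem then applies to every state uniformly close to $u_0$ in $B_2$.

The transformation commutes with dilations. Applying it at smaller and smaller scales gives $W_0=\frac\alpha\beta z+o(z)$. So $F_0$ vanishes at $0\in E_0$ to some order $\nu\geq2$, which we call the \emph{order} of the singularity. From \eqref{mod4} and \eqref{K} we recover Sakai's list \cite{sak}. If $\nu=\infty$, the air region is an analytic arc. Otherwise, with the notation \eqref{nu}, there are three cases.
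\begin{center}
\begin{tabular}{llll}
$\theta$ & order $\nu$ & singularity & number of times $d$\\ \hline
$0$ & $4n$, $n\geq1$ & double point (break-off) & $2n-1$\\
$1/2$ & $4n+1$, $n\geq1$ & cusp & $2n$\\
$1$ & $4n+2$, $n\geq0$ & isolated point (vanishing bubble) & $2n+1$
\end{tabular}
\end{center}
For a cusp we rotate by $\pi$, if necessary, so that the gap is on the right. In all three cases the point is isolated among the singular points.

\begin{theorem}\label{normal}
Let $0$ be a singular point of $u_0$ of finite order $\nu$. There are a neighbourhood $N_0$ of $0$ and $\delta>0$ with the following property. For every Hele-Shaw state with $\sup_{B_2}|u-u_0|<\delta$ there are a polynomial state $\hat v\in\cM_\nu$ and a real-analytic diffeomorphism $\Psi=(X,Y)$ of $N_0$ onto its image such that
\[
\d X\wedge\d Y=f\,\d x\wedge\d y,\qquad
K\cap N_0=\{X\in\hat E,\ |Y|\leq\hat h(X)\}.
\]
In particular the interface lies on the polynomial curve $Y^2+Q(X)=0$. The map $\Psi$ and the times $\bt(u)$ of $\hat v$ depend continuously on $u$, and $\bt(u_0)=0$.
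\end{theorem}

\begin{proof}
If $u_k\to u$ uniformly, then $Z_k\to Z$ uniformly. Hence $\Lambda_k$, $v_k$ and $W_k$ converge at every nonreal point. By Vitali's theorem $A_k\to A$ and $F_k\to F$ locally uniformly.

We first reduce the quadratic differential $F\,\d z^2$, following \cite{hm,kos}. The formula
\[
\phi_0^{\nu/2+1}=(\nu/2+1)\int_0^z\frac{w_0}{c}\,\d z
\]
defines a real conformal coordinate near $0$ with $\phi_0'(0)>0$. In this coordinate, which we denote by $z$ for now, $v_0^e$ is the critical state. Fix a small $\varrho$ such that the coordinate covers $B_{2\varrho}$. Let $\cA$ be the Banach algebra of real series $\sum b_kz^k$ with norm $\sum|b_k|\varrho^k$. With $Q$ as in \eqref{Q}, the map
\[
(\phi,a)\mapsto Q(\phi)\,\phi'^2
\]
is a continuous polynomial map from $\{\phi:\phi,\phi'\in\cA\}\times\R^{\nu-1}$ to $\cA$. Its derivative at $(\mathrm{id},0)$ sends $(\sum b_kz^k,a)$ to
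\[
c^2\Big(\sum_{k\leq\nu-2}a_kz^k+\sum_{k\geq0}(\nu+2k)\,b_k\,z^{k+\nu-1}\Big),
\]
so it is an isomorphism. By the inverse function theorem, every $F$ near $F_0$ can be written as $F=Q(\phi)\phi'^2$, where $(\phi,a)$ is near $(\mathrm{id},0)$ and depends smoothly on $F\in\cA$. For small $\delta$ the map $\phi$ is univalent on $B_\varrho$, its image contains $B_{\varrho/2}$, and all zeros of $Q$ lie in $B_{\varrho/4}$.

The function $\hat v=v^e\circ\phi^{-1}$ is an even Hermitian state in $B_{\varrho/2}$ with $\hat w^2=Q$. We extend it to $\C$. In the upper half-plane $\hat w$ continues to $|\zeta|>\varrho/4$ as $c\,\zeta^{\nu/2}(1+a_{\nu-2}\zeta^{-2}+\cdots)^{1/2}$, the sign being fixed by continuity in $u$. So on each of the two real rays $\hat w_+$ has the same argument as for the critical state. Along such a ray either $\hat v$ stays zero with $\hat h>0$, or $\hat v$ increases outwards with $\hat h=0$. Hence the even extension belongs to $\cM_\nu$. Its times are continuous functions of $Q$ and $\hat v(i)$.

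Return to the original coordinate, write $\phi$ for the total change of variable, and put
\begin{equation}\label{Psi}
X=\phi(x),\qquad Y=\frac{P(x,y)-A(x)}{\phi'(x)} .
\end{equation}
This map is injective near $0$ and has Jacobian $f$. Since $E=\phi^{-1}(\hat E)$ and $h=(\hat h\circ\phi)\,\phi'$, formula \eqref{K} gives the result.
\end{proof}

Thus a flow passing near a break-off satisfies \eqref{MR} and \eqref{hodo} exactly at each instant, in the coordinates \eqref{Psi} and on a neighbourhood that does not shrink. For the generic break-off $\nu=4$ there is one time, and the air region is
\[
|Y|\leq X^2+t_1\quad(t_1\geq0),\qquad\quad
X^2\geq-2t_1,\ \ |Y|\leq|X|\sqrt{X^2+2t_1}\quad(t_1<0).
\]
These are the leading-order profiles of \cite{lbw}. All corrections to them are absorbed by $\Psi$ and by the dependence of $t_1$ on the physical time.

\subsection{Unfolding a singularity from the rim of the cell}

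Let $\cD$ be a smooth Jordan domain, and let $f$ be positive and real-analytic near $\overline\cD$. Let $u_0$ solve \eqref{obst} in $\cD$ with smooth boundary values $\psi>0$, the time-integrated pressure on the rim. Given smooth functions $\psi_1,\dots,\psi_k$ on $\partial\cD$ and a small $s\in\R^k$, let $u_s$ be the solution with boundary values $\psi+\sum s_j\psi_j$.

\begin{theorem}\label{versal}
Every singular point of $u_0$ has finite order. Fix one, of order $\nu$, and fix an open arc $J\subset\partial\cD$. There are $\psi_1,\dots,\psi_d$ supported in $J$ such that
\[
\bt(u_s)=s+o(|s|).
\]
Every sufficiently small $\bt\in\R^d$ equals $\bt(u_s)$ for some $|s|\leq2|\bt|$. No family with $k<d$ parameters attains all small times for $s$ near zero.
\end{theorem}

\begin{proof}
\emph{The unperturbed state.} By the maximum principle every component of $\Omega_0$ reaches $\partial\cD$. Since $\Omega_0$ contains a collar of $\partial\cD$, it is connected. The singular set is compact and its points of finite order are isolated. So the points of infinite order form a compact set, which is locally an arc with oil on both sides. If it were nonempty, it would contain a Jordan curve disconnecting $\Omega_0$. Hence there are finitely many singular points, all of finite order.

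\emph{Linearization.} Let $\cP[\chi]$ be the bounded harmonic function in $\Omega_0$ with boundary values $\chi$ on $\partial\cD$ and zero at the regular points of $\partial K_0$. It is unique, because only finitely many boundary points are omitted. We claim that, locally uniformly in $\Omega_0$,
\begin{equation}\label{lin}
u_s-u_0=\sum s_j\,\cP[\psi_j]+o(|s|).
\end{equation}
By \eqref{obst}, $|u_{s'}-u_s|$ is subharmonic, so it is at most $C|s'-s|$. Take a sequence $s\to0$ with $s/|s|\to e$. A subsequence of $(u_s-u_0)/|s|$ converges in $\Omega_0$ to a bounded harmonic function $p$. The quotients are harmonic in a fixed collar of $\partial\cD$, so $p=\sum e_j\psi_j$ on $\partial\cD$.

At a regular point of $\partial K_0$ take a small tangent disc inside $K_0$, with centre $\lambda_1$ and radius $r_1$. By the quadratic lower bound recalled above, $u_s$ vanishes on each smaller concentric disc once $s$ is small. Comparing $|u_s-u_0|/|s|$ with a logarithm in an annulus gives $|p|\leq C\log(|\lambda-\lambda_1|/r_1)$ nearby. So $p$ vanishes at the point, and \eqref{lin} follows.

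\emph{Differentiability of the normal form.} By Lemma \ref{darcy} and \eqref{lin}, $v_s$ is Lipschitz in $s$, and at nonreal points it is differentiable at $s=0$. Interior estimates for harmonic functions give the same differentiability for $F_s$. They also give $|F_{s'}-F_s|\leq C|s'-s|/|\eta|$ on the circle $|z|=r=1/6$.

On that circle $|r^2-z^2|=2r|\eta|$. The maximum principle, applied to $(r^2-z^2)(F_{s'}-F_s)$, shows that $F_s$ is Lipschitz in $s$ uniformly on $B_{1/7}$. By Vitali's theorem it is differentiable at $s=0$, locally uniformly there. Consequently $\phi_s$, $Q_s$, the values of $\hat v_s$ at nonreal points, and $\bt(u_s)$ are Lipschitz near $s=0$ and differentiable at $s=0$.

\emph{The derivative of the times.} Use the coordinate $\zeta=\phi_0(z)$. Let a dot denote the derivative in the direction of a boundary variation $\chi$. Regarded as a function of $\zeta$ through $\Lambda_0$, the pressure $\cP[\chi]$ is bounded, harmonic off $E_0$ and zero on the cuts. By reflection in $\zeta$ or $\sqrt\zeta$, or by removability of a point, its even part has a convergent expansion
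\[
\cP^e=\sum_{j\geq1}\ell_j\,\re(c\,\zeta^{j-\theta}).
\]
Differentiating $v_s^e=\hat v_s\circ\phi_s$ and $\hat w_s^2=Q_s$ gives
\[
\cP^e=\dot{\hat v}+\re(c\,\zeta^{\nu/2}\dot\phi),\qquad
2\partial\dot{\hat v}=\frac c2\sum_{k=0}^{\nu-2}\dot a_k\,\zeta^{k-\nu/2}.
\]
Thus $\dot{\hat v}$ contains only terms of degree at most $\nu/2-1=d-\theta$, while the term with $\dot\phi$ contains only degrees at least $\nu/2$. Comparing expansions, $\dot{\hat v}=\sum_{j\leq d}\ell_j\re(c\,\zeta^{j-\theta})$. By \eqref{times}, and by evaluation at $\zeta=i$ when $j=\theta=1$, we obtain
\begin{equation}\label{jet}
\dot t_j=\ell_j(\cP[\chi]),\qquad j=1,\dots,d .
\end{equation}

\emph{Independence.} Suppose that $\sum_{j\le d}\kappa_j\ell_j(\cP[\chi])=0$ for all $\chi$ supported in $J$. Let $\Gamma$ be the Green function of $\Omega_0$, and put
\[
H(\lambda')=\sum_{j\le d}\kappa_j\,\ell_j\big(\Gamma(\cdot,\lambda')\big).
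\]
Each $\ell_j$ is an integral over an arbitrarily small circle in the $\zeta$-plane. So $H$ is harmonic in $\Omega_0$ and vanishes on $\partial\cD$. By the Poisson representation of $\cP[\chi]$, its normal derivative vanishes on $J$. As $\Omega_0$ is connected, $H\equiv0$.

Now let $\lambda'\to0$, with coordinate $\zeta'$ in the upper half-plane. The difference between $\Gamma$ and the Green function of $B_\varrho\setminus E_0$ is harmonic in $\zeta$ and zero on the cuts. It is bounded uniformly in $\zeta'$, because on $|\zeta|=\varrho$ we have $0\le\Gamma\leq\log(\operatorname{diam}\cD/|\lambda-\lambda'|)$. Up to another function of this kind, $\Gamma$ is therefore
\[
\log\Big|\frac{\zeta-\overline{\zeta'}}{\zeta-\zeta'}\Big|\,\chi_{\{\im\zeta>0\}},\qquad
\log\Big|\frac{\sqrt\zeta+\overline{\sqrt{\zeta'}}}{\sqrt\zeta-\sqrt{\zeta'}}\Big|,\qquad
-\log|\zeta-\zeta'|
\]
for $\theta=0,\frac12,1$ respectively. Expanding at $\zeta=0$, we find in all three cases
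\[
\ell_j\big(\Gamma(\cdot,\lambda')\big)=\frac{\re\big(\bar c\,\zeta'^{\,\theta-j}\big)}{j-\theta}+O(1),
\]
where the main term is replaced by $-\log|\zeta'|$ if $j=\theta$. These terms are unbounded and of different orders, so all $\kappa_j$ vanish.

\emph{Conclusion.} We can now choose $\psi_1,\dots,\psi_d$ supported in $J$ with $\ell_j(\cP[\psi_k])=\delta_{jk}$. Then \eqref{jet} gives $\bt(u_s)=s+o(|s|)$. For small $\bt$, the continuous map $s\mapsto s-\bt(u_s)+\bt$ sends the ball $|s|\leq2|\bt|$ into itself. A fixed point, which exists by Brouwer's theorem, satisfies $\bt(u_s)=\bt$. With $k<d$ parameters, the Lipschitz map $s\mapsto\bt(u_s)$ has an image of measure zero.
\end{proof}

Define the pattern of a state near $u_0$ to be that of its normal form $\hat v$. Cuts correspond to air and gaps to oil. Special points of order $1$ are smooth tips, and the others are the double points, cusps and isolated points of the table.

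\begin{theorem}\label{list}
In the setting of Theorem \ref{normal}, the pattern of every state close to $u_0$ has the same ends as that of $u_0$ and satisfies
\begin{equation}\label{ineq}
\nu_1+\dots+\nu_l+2g\leq\nu .
\end{equation}
In the setting of Theorem \ref{versal}, every admissible pattern with these two properties occurs for arbitrarily small $s$. In particular, the air above a fixed small interval around the singular point has at most $\lfloor\nu/4\rfloor+1$ components for all states close to $u_0$, and this number is attained with a smooth interface.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{normal} and Lemma \ref{patterns}. For the second, Lemma \ref{patterns} provides a polynomial state with the given pattern and arbitrarily small times. Theorem \ref{versal} provides a state $u_s$ with these times. By Lemma \ref{unique} its normal form is the chosen polynomial state.

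When air is present it has $g+1$ components. By \eqref{mod4}, $\sum\nu_i\geq2g$, so \eqref{ineq} gives $4g\leq\nu$. The pattern with $g=n$ and all $\nu_i=1$ has weight $4n+2\theta=\nu$, and so it occurs.
\end{proof}

For example, a break-off of order $4$ leaves no satellite bubble under any small perturbation. A cusp of order $5$ can shed one, as in the model solution of \cite{bazw}, but never two. A break-off of order $4n$ can leave any number of satellites up to $n-1$. For $n\geq2$ the curves \eqref{old} therefore describe only some of the neighbouring broken interfaces.

Every order in the table occurs in the setting of Theorem \ref{versal}. Indeed, Lemma \ref{patterns} with $\theta=1$ gives a Hermitian state with compact $E$ and a special point of the desired order. Translate that point to $0$, dilate $E$ into $B_{1/4}$, multiply $v$ by a small constant, and apply Theorem \ref{dual}(b) with $f=1$ and $\alpha=0$. The same argument shows that, for any polynomial Hermitian model with density $\rho$, the region $\{x\in\operatorname{supp}\rho,\ |y|\leq\epsilon\rho(x)\}$ is an exact system of Hele-Shaw bubbles for small $\epsilon$.

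These results concern the planar limit and bubbles at a common pressure. The analyticity of $f$ cannot be weakened to smoothness, since infinitely many components may then accumulate \cite{sch}. Finally, \eqref{jet} shows that a physical flow in general moves all the times, at rates given by the expansion of the pressure at the singular point. The identification $t=t_1$ made in \cite{mm} corresponds to keeping the first term of that expansion.

\end{document}
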